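\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Charges of anti-de Sitter vacuum data]
{Prescribing the charges and boundary densities of anti-de Sitter
vacuum initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive energy theorem confines the energy, momentum, center of mass
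and angular momentum of complete asymptotically anti-de Sitter initial data
to a closed convex cone. We show that every interior point of this cone is
attained by smooth vacuum data on $\R^n$, for all $n\ge3$. For $n\ge4$ the
energy and momentum densities at infinity can be any smooth fields whose
total charges lie in the interior of the cone. Both results come from a
gluing theorem which joins two given vacuum ends across a distant shell. Its
hypothesis is sharp up to the case of equality, and for $n=3$ it includes a
pointwise inequality that is absent in higher dimensions. The construction
fills the shell with small solutions of the linearized constraints whose
second order terms carry the difference of the charges.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically anti-de Sitter (AdS) spacetime of dimension $n+1$ has one
conserved charge for each Killing field of AdS space. The charges are
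moments of an energy density and a momentum density on the sphere at
infinity. In the AdS/CFT correspondence these densities are components of
the stress tensor of the boundary theory. One would like to know which
charges, and which densities, are compatible with a regular vacuum interior.

For asymptotically flat data the question about charges was answered by
Huang, Schoen and Wang \cite{HSW}: the angular momentum and center of mass
are not restricted at all. With a negative cosmological constant they are
restricted. Witten's spinor argument, carried out in this setting by Maerten
\cite{M} and by Chru\'sciel, Maerten and Tod \cite{CMT}, confines the
charges to a closed convex cone. For $n=3$ and a system at rest this is the
inequality $|J|\le E$, in units where the curvature radius is one. To our
knowledge it has remained open whether the vacuum equations impose anything
further. The Kerr--AdS metrics take all values with $|J|<E$, but they are
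nakedly singular when $|J|$ is close to a given $E$. Numerical and heuristic
work \cite{DSW,KKL} suggests that other solutions fill the gap.

The closest rigorous results that we know concern time-symmetric data.
Chru\'sciel and Delay \cite{CD} deform such data far out in the end so that
they become exactly Schwarzschild--AdS. They need a smallness condition, or
fast decay and $n\ge5$, or a genericity condition and $n\ge9$. Chru\'sciel,
Galloway, Nguyen and Paetz \cite{CGNP} found that the energy density at
infinity can be deformed when $n\ge4$, if one keeps the lower bound on the
scalar curvature and gives up the vacuum equation. For zero cosmological
constant, Czimek and Rodnianski \cite{CR} discovered that two given ends can
be glued under a positivity condition on the difference of their charges,
and Mao, Oh and Tao \cite{MOT} obtained the sharp condition.

In this paper we show that the vacuum equations impose no further inequality
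on the charges in any dimension, and none on the densities if $n\ge4$. We
also determine, up to the case of equality, when two vacuum ends can be
joined by a small perturbation near infinity.

The mechanism is the one introduced in \cite{HSW}. A compactly supported
solution of the linearized constraints is placed in a distant shell, and the
moments of its second order term change the charges by a prescribed amount.
In flat space the rotations grow faster than the translations, so a single
solution can supply angular momentum at no cost in energy. In AdS space the
Killing fields all grow at the same rate, and the cone is what remains of
that freedom. There is also a new difficulty. The area of the shell is
exponentially large compared with its width, and whole functions on the
sphere have to be matched. We therefore put a few linear solutions in every
unit cell of the shell and use their amplitudes to cancel the obstructions
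cell by cell. The use of Bogovskii operators, together with bumps that carry
prescribed charges, follows \cite{MOT}. The bumps themselves are the high
frequency waves of Isaacson \cite{I} and Choquet-Bruhat \cite{CB}; see also
\cite{To}.

Let $n\ge3$. We write hyperbolic space $\Hn$ as $\R^n$ with the metric
\[
 b=dr^2+\sigma^2\gamma,\qquad \sigma=\sinh r,
\]
where $\gamma$ is the round metric of $S^{n-1}$, and we denote the origin by
$o$. Initial data $(g,k)$ are recorded as $u=(h,\pi)$, where $g=b+h$ and
$\pi=k-(\tr_gk)g$. The vacuum constraint equations with cosmological
constant $-n(n-1)/2$ are $\Phi(u)=0$, where
\[
 \Phi(u)=\Big(R_g+n(n-1)+\frac{(\tr_g\pi)^2}{n-1}-|\pi|_g^2,\ 2\dv_g\pi\Big).
\]
Let $\|u\|_x$ be the $C^{2,1/2}\times C^{1,1/2}$ norm of $u$ on the unit
ball $B(x,1)\subset\Hn$. We write $u=O(\sigma^{-\tau})$ if
$\|u\|_x\le C\sigma(x)^{-\tau}$ for large $r(x)$.

A \emph{vacuum end} is a smooth solution of $\Phi(u)=0$ on a region
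$\{r>r_0\}$ such that $u=\ell+O(\sigma^{-n-1})$, where
\begin{equation}\label{eq:lead}
 \ell=\sigma^{-n}\big(a\,dr^2+\sigma^2\kappa,\
 \sigma(dr\otimes p+p\otimes dr)\big)
\end{equation}
for a smooth function $a$, symmetric tensor $\kappa$ and one-form $p$ on
$S^{n-1}$. Its \emph{energy and momentum densities} are
\begin{equation}\label{eq:dens}
 \mu=(n-1)a+n\tr_\gamma\kappa,\qquad j=2p.
\end{equation}
Let $\K$ be the space of pairs $X=(N,Y)$ on $\Hn$ with $\nabla^2N=Nb$ and
$Y$ a Killing field. These are the lapses and shifts of the Killing fields
of AdS space. As $r\to\infty$ we have $N=\sigma\bar N+O(1)$ and
$|Y-\bar Y|_b=O(1)$. Here $\bar N$ is the restriction of an affine function
to $S^{n-1}$ and $\bar Y$ is a conformal Killing field of $S^{n-1}$, and each
such pair comes from exactly one $X$. The \emph{charges} of $(\mu,j)$ are the
linear functional
\[
 Q(X)=\int_{S^{n-1}}\big(\mu\bar N+j(\bar Y)\big),\qquad X\in\K.
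\]
Up to normalization they are the usual Hamiltonian charges \cite{CN}. Put
\begin{align*}
 \K_+&=\{X\in\K:\ \bar N\ge|\bar Y|_\gamma\text{ on }S^{n-1}\},\\
 \Co&=\{Q\in\K^*:\ Q(X)>0\text{ for all }X\in\K_+\setminus\{0\}\}.
\end{align*}
The positive energy theorem \cite{M,CMT} says that complete spin data
satisfying the dominant energy condition have $Q\in\overline{\Co}$. Suppose,
for example, that the only nonzero charges are the energy $E=Q(\cosh r,0)$
and angular momenta $J_1,\dots,J_{\lfloor n/2\rfloor}$ in orthogonal planes.
Averaging $X$ over the antipodal map and the rotations of these planes shows
that $Q\in\Co$ if and only if
\[
 E>|J_1|+\dots+|J_{\lfloor n/2\rfloor}|.
\]

Our first result is the converse of the positive energy theorem.

\begin{THM}\label{thm:charges}
Let $n\ge3$. Every $q\in\Co$ is the charge of a smooth complete vacuum
initial data set on $\R^n$. More generally, a vacuum initial data set with a
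vacuum end of charge $Q$ can be changed in $\{r>R\}$, with $R$ arbitrarily
large, into one whose end has charge $Q+q$.
\end{THM}

To state the result for densities, call a smooth pair $(\mu,j)$
\emph{admissible} if
\begin{itemize}
\item $n\ge4$ and its charges lie in $\Co$, or
\item $n=3$, $\mu>0$, and $\int\mu|Z|>\int j(Z)$ for every conformal Killing
field $Z\neq0$ of $S^2$.
\end{itemize}

\begin{THM}\label{thm:densities}
Every admissible pair is the energy and momentum density of a smooth
complete vacuum initial data set on $\R^n$.
\end{THM}

Thus for $n\ge4$ the energy density can be as negative as we like on most of
the sphere. Both theorems are deduced from the following one.

\begin{THM}\label{thm:glue}
Let $u^0$ and $u^1$ be vacuum ends such that $(\mu^1-\mu^0,\,j^1-j^0)$ is
admissible. There are constants $L$ and $C$ such that for every large $R$
there is a smooth solution $u$ of $\Phi(u)=0$ with
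\begin{equation}\label{eq:glue}
\begin{gathered}
 u=u^0\ \text{ for }r\le R,\qquad u=u^1\ \text{ for }r\ge R+L,\\
 \|u\|_x\le C\sigma^{-n/2}\ \text{ for }R\le r\le R+L.
\end{gathered}
\end{equation}
\end{THM}

The hypothesis is necessary, except possibly for its strictness.

\begin{THM}\label{thm:sharp}
Let $u^0$ and $u^1$ be vacuum ends, and put $\mu=\mu^1-\mu^0$ and
$j=j^1-j^0$. Suppose that smooth vacuum solutions satisfying \eqref{eq:glue}
exist for fixed $L$ and $C$ and a sequence $R\to\infty$. Then the charges of
$(\mu,j)$ lie in $\overline\Co$. If $n=3$, then also $\mu\ge0$ everywhere
and $\int\mu|Z|\ge\int j(Z)$ for every conformal Killing field $Z$.
\end{THM}

We do not treat charges on the boundary of $\Co$, which belong to the
rigidity part of the positive energy theorem; see \cite{CMT}. For $n=3$,
Theorem \ref{thm:densities} gives a sufficient condition only. The data we
construct in the shell are not time-symmetric, even when both ends are.

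Section \ref{sec:linear} contains the linear constructions. Theorems
\ref{thm:glue} and \ref{thm:sharp} are proved in Sections \ref{sec:glue} and
\ref{sec:sharp}. In Section \ref{sec:specify} we construct ends with given
densities, prove Theorems \ref{thm:charges} and \ref{thm:densities}, and
fill in the Kerr--AdS metrics.

\section{Localized solutions of the linearized constraints}
\label{sec:linear}

We expand $\Phi(u)=Pu+\Phi_2(u,u)+\cdots$ at $u=0$, with $\Phi_2$ symmetric
and bilinear, and we write $\Phi_2(u)$ for $\Phi_2(u,u)$. The linear part is
\[
 P(h,\pi)=(\dv\dv S-\tr S,\ 2\dv\pi),\qquad S=h-(\tr h)b,
\]
where all operations refer to $b$. A \emph{source} is a pair $f=(f_0,f_1)$
consisting of a function and a one-form. For sources, $\|f\|_x$ and the
$O$-notation refer to the $C^{0,1/2}$ norm. The map $\Phi$ is smooth near
$0$ for these norms, uniformly in $x$. The \emph{charge} of a compactly
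supported source is the element $[f]\in\K^*$ given by
\[
 [f](X)=\int\langle f,X\rangle\,dV,\qquad
 \langle f,X\rangle=f_0N+f_1(Y).
\]
Integration by parts gives $[Pu]=0$ for compactly supported $u$. We fix a
norm on $\K^*$ that is invariant under rotations about $o$.

The first lemma says that the charge is the only obstruction to solving
$Pu=f$. For the Euclidean analogue see \cite{MOT}.

\begin{lemma}\label{lem:inverse}
Let $B\subset\Hn$ be a closed ball. There is a linear operator $\Ri$ such
that, if $f$ is supported in $B$, then so is $\Ri f$, and $P\Ri f=f$ when
$[f]=0$. Its components $f_0\mapsto h$ and $f_1\mapsto\pi$ are
pseudodifferential operators of orders $-2$ and $-1$. In particular $\Ri$
preserves smoothness, and it is bounded from $C^{0,1/2}$ to
$C^{2,1/2}\times C^{1,1/2}$ and from $L^2$ to $H^2\times H^1$.
\end{lemma}

\begin{proof}
We may center $B$ at $o$. In the Klein model, with coordinates $y$, put
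$\varrho=\cosh r=(1-|y|^2)^{-1/2}$. Then $dV=\varrho^{n+1}dy$ and
$\Gamma^l_{ij}=\delta^l_i\partial_j\log\varrho
+\delta^l_j\partial_i\log\varrho$. For a function $\phi$ and a one-form
$\omega$ this gives
\[
 \nabla^2(\varrho\phi)-\varrho\phi\,b=\varrho\,\partial^2\phi,\qquad
 \nabla_{(i}(\varrho^2\omega)_{j)}=\varrho^2\partial_{(i}\omega_{j)}.
\]
So $\K$ corresponds to affine $\phi$ and Euclidean Killing $\omega$. Taking
adjoints, with indices raised by $b$, we find
\begin{align*}
 \varrho^{n+2}(\dv\dv S-\tr S)&=\partial_i\partial_j(\varrho^{n+2}S^{ij}),\\
 \varrho^{n+3}(\dv\pi)^j&=\partial_i(\varrho^{n+3}\pi^{ij}).
\end{align*}
The map $h\mapsto S$ is invertible. It is therefore enough to solve
$\partial_i\partial_jS^{ij}=F$ and $\partial_i\pi^{ij}=F^j$ for symmetric
tensors in a Euclidean ball, when $F$ is orthogonal to the affine functions
and $(F^j)$ is orthogonal to the Killing fields.

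Let $\Bo=(\Bo^i)$ be the Bogovskii operator of the ball \cite{Bog}. It
preserves support in the closed ball, it satisfies $\partial_i\Bo^iF=F$ when
$\int F=0$, and it is a pseudodifferential operator of order $-1$ with
symbol of type $(1,0)$ \cite{CM}. Since $\int\Bo^jF=-\int y^jF=0$, the
symmetric part of $\Bo^i\Bo^jF$ solves the first equation.

For the second, put $T^{ij}=\Bo^iF^j$. Then
$\int(T^{ij}-T^{ji})=-\int(y^iF^j-y^jF^i)=0$. Define
\[
 U^{lij}=\Bo^l(T^{ij}-T^{ji}),\qquad
 W^{lij}=-\tfrac12(U^{lij}+U^{ijl}-U^{jli}).
\]
The tensor $W$ is antisymmetric in $l,i$, and $W^{lij}-W^{lji}=-U^{lij}$.
Hence $\pi^{ij}=T^{ij}+\partial_lW^{lij}$ is symmetric and has divergence
$F^j$. We define $\Ri$ on all sources by these formulas, taking the
symmetric part of $\pi$.
\end{proof}

We will solve nonlinear equations in $C^{0,1/2}$ and then appeal to the
following standard form of elliptic regularity.

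\begin{lemma}\label{lem:reg}
Let $e\in C^{0,1/2}$ be a vector valued solution of $e=G(x,Te)$. Here
$G(x,z)$ is smooth, and $T$ is a matrix of pseudodifferential operators of
order zero, up to a term with smooth values. If the symbol of
$I-\partial_zG(x,Te)\,T$ has a bounded inverse for large frequencies, then
$e$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $e$ is locally $C^s$ with $s>0$. By Bony's linearization
theorem, an elliptic paradifferential operator of order zero with $C^s$
coefficients maps $e$ into $C^{2s}$. Its parametrix shows that $e$ is locally
$C^{s'}$ for all $s'<2s$; see \cite{Bony} or \cite[Chapter 3]{Ta}. Now
iterate.
\end{proof}

Next we construct linear solutions whose second order term has a prescribed
charge. For $x\in\Hn$ and a unit vector $\xi$ at $x$, let
\[
 \nu_{x,\xi}(X)=N(x)+b(Y(x),\xi).
\]
This is the charge of a massless particle at $x$ moving in the direction
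$\xi$.

\begin{lemma}\label{lem:packet}
Given $x$, $\xi$ and $\delta,\vartheta>0$, there is a smooth $u$ supported
in $B(x,\delta)$ with $Pu=0$ and
$\big|[\Phi_2(u)]+\nu_{x,\xi}\big|<\vartheta$.
\end{lemma}

\begin{proof}
Near $x$ choose a function $\phi$ with $|d\phi|=1$ and $\nabla\phi(x)=\xi$.
Since $n\ge3$, there is a symmetric tensor field $\Theta$ near $x$ with
$\tr\Theta=0$, $\Theta(\nabla\phi,\cdot)=0$ and $|\Theta|=1$. Let $\chi$ be
smooth and supported in a small closed ball $B\subset B(x,\delta)$ about
$x$, with $\int\chi^2dV=4$. Set
\[
 u_\lambda=\big(\lambda^{-1}\chi\Theta\cos\lambda\phi,\
 -\tfrac12\chi\Theta\sin\lambda\phi\big).
\]
The terms of order $\lambda$ in $Pu_\lambda$ vanish by the conditions on
$\Theta$. So $Pu_\lambda$ is bounded, and it tends weakly to zero in $L^2$
as $\lambda\to\infty$. By Lemma \ref{lem:inverse} and Rellich's theorem,
$\Ri Pu_\lambda\to0$ in $H^1\times L^2$. The field
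$u=u_\lambda-\Ri Pu_\lambda$ is smooth, is supported in $B$, and solves
$Pu=0$. After one integration by parts, $[\Phi_2(\cdot,\cdot)]$ is a bounded
bilinear form on fields in $H^1\times L^2$ supported in $B$. Since
$u_\lambda$ is bounded in that space,
$[\Phi_2(u)]-[\Phi_2(u_\lambda)]\to0$.

Let a prime denote differentiation along $\nabla\phi$. Up to errors of order
$\lambda^{-1}$, the two components of $\Phi_2(u_\lambda)$ are those of a
transverse trace-free plane wave in flat space, namely
\[
 \tfrac12(|h|^2)''-\tfrac14|h'|^2-|\pi|^2
 \quad\text{and}\quad -\pi^{il}\nabla h_{il}.
\]
Therefore
\[
 \Phi_2(u_\lambda)=-\tfrac12\chi^2\sin^2(\lambda\phi)\,(1,d\phi)
 -(\chi^2\cos2\lambda\phi,\,0)+\text{(error of size }\lambda^{-1}).
\]
This converges weakly to $-\frac14\chi^2(1,d\phi)$, whose charge is close to
$-\nu_{x,\xi}$ when $B$ is small.
\end{proof}

The last lemma of this section describes $P$ near infinity. Traces and
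divergences of tensors on the sphere are taken with respect to $\gamma$.

\begin{lemma}\label{lem:radial}
Let $s(r)$ be bounded together with its derivatives. Let $\ell$, $\mu$ and
$j$ be as in \eqref{eq:lead} and \eqref{eq:dens}. Then
\begin{equation}\label{eq:cut}
 P(s\ell)=\sigma^{-n}\big(s'\mu-s''\tr\kappa,\ s'\sigma j\big)
 +O(\sigma^{-n-1}).
\end{equation}
If $\mathring\kappa$ and $\mathring\pi$ are trace-free symmetric tensors on
$S^{n-1}$, then
\begin{equation}\label{eq:move}
 P\big(s\sigma^{4-n}\mathring\kappa,\ s\sigma^{3-n}\mathring\pi\big)
 =s\sigma^{-n}\big(\dv\dv\mathring\kappa,\ 2\sigma\dv\mathring\pi\big).
\end{equation}
The equation $\dv\dv\mathring\kappa=\psi$ has a smooth solution whenever
$\psi$ is smooth and orthogonal to the affine functions. The equation
$2\dv\mathring\pi=\omega$ has one whenever $\omega$ is smooth and orthogonal
to the conformal Killing fields.
\end{lemma}

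\begin{proof}
A derivative along the sphere gains a factor $\sigma^{-1}$ in the norm of
$b$, and $\coth r=1+O(\sigma^{-2})$. So for \eqref{eq:cut} we may compute as
if the spheres were flat horospheres and $a,\kappa,p$ were constant. Put
$F=s\sigma^{-n}$. The perturbation $h=F(a\,dr^2+\sigma^2\kappa)$ changes the
mean curvature $H$ of the level sets of $r$ by
\[
 \delta H=\tfrac12\big(F'\tr\kappa-(n-1)aF\big).
\]
The scalar curvature is $-2\partial_\nu H-H^2-|\mathrm{II}|^2$, where $\nu$
is the unit normal, so it changes by $-2(\partial_r+n)\delta H$. The
divergence of $F\sigma(dr\otimes p+p\otimes dr)$ is $(F'+nF)\sigma p$. These
formulas give \eqref{eq:cut}.

If $\mathring\kappa$ is trace-free, the divergence in $\Hn$ of
$F(r)\sigma^2\mathring\kappa$ is exactly $F\dv\mathring\kappa$, and its
double divergence is $F\sigma^{-2}\dv\dv\mathring\kappa$. This gives
\eqref{eq:move}.

If $\mathring\kappa$ is the trace-free Hessian of $\phi$, then
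$\dv\dv\mathring\kappa=\frac{n-2}{n-1}\Delta(\Delta+n-1)\phi$. The kernel of
this operator consists of the affine functions. For $\mathring\pi$ take the
trace-free part of the Lie derivative of $\gamma$ along a vector field. The
resulting operator is elliptic and self-adjoint, and its kernel consists of
the conformal Killing fields.
\end{proof}

\section{Joining two ends}\label{sec:glue}

We begin with a general statement about small perturbations of hyperbolic
space. It removes a source of size $\eps$ which is timelike, at the price of
a perturbation of size $\sqrt\eps$. What matters is that the constants do
not depend on the region $\Omega$.

\begin{prop}\label{prop:absorb}
For every $A>1$ there are $\eta>0$ and $C$ with the following property. Let
$\Omega\subset\Hn$ be compact, and let $\Omega'$ be the set of points within
distance $6$ of $\Omega$. Let $\eps:\Omega'\to(0,\eta]$ satisfy
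$\eps(x)\le A\eps(y)$ whenever $d(x,y)\le12$. Let $f$ and $\tilde f$ be
smooth sources supported in $\Omega$, and let $u_*$ be smooth. Assume that
\begin{gather}
 |f_1|\le(1-A^{-1})f_0,\qquad
 \int_{B(x,2)}f_0\,dV\ge A^{-1}\eps(x)\quad(x\in\Omega),\label{eq:h1}\\
 \|f\|_x\le A\eps(x),\quad \|\tilde f\|_x\le\eta\eps(x),\quad
 \|u_*\|_x\le\eta\sqrt{\eps(x)}\quad(x\in\Omega').\label{eq:h2}
\end{gather}
Then there is a smooth $u$, supported within distance $4$ of $\Omega$, such
that $\|u\|_x\le C\sqrt{\eps(x)}$ on $\Omega'$ and
\[
 \Phi(u_*+u)=\Phi(u_*)-f-\tilde f.
\]
\end{prop}

\begin{proof}
All constants in the proof depend only on $A$ and $n$, and $\eta$ is chosen
last.

\emph{Step 1: the cells.} Let $\{x_\alpha\}$ be a maximal $1$-separated
subset of $\Omega$, and put $\eps_\alpha=\eps(x_\alpha)$. Let $\chi\ge0$ be
a smooth function which equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$.
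Within distance $1$ of $\Omega$ define
\[
 \chi_\alpha=\chi(d(\cdot,x_\alpha))\Big/\sum_\beta\chi(d(\cdot,x_\beta)).
\]
The denominator is at least $1$ and is bounded above. So the $\chi_\alpha$
form a partition of unity with uniformly bounded derivatives, and
$\chi_\alpha$ is bounded below on $B(x_\alpha,2)\cap\Omega$. Let $B_\alpha$
be the closed ball of radius $4$ about $x_\alpha$. We identify it by an
isometry with the ball about $o$, and we use this isometry to measure the
charges of sources in $B_\alpha$ and to define the operator $\Ri_\alpha$ of
Lemma \ref{lem:inverse}.

By \eqref{eq:h1} and \eqref{eq:h2}, there is $c_0>0$ such that
$c_\alpha=\eps_\alpha^{-1}[\chi_\alpha f]$ lies in the following compact set
$K\subset\K^*$. It is the closure of the set of charges $[F]$ of sources $F$
supported in $\overline B(o,3)$ with
\[
 |F_1|\le(1-A^{-1})F_0,\qquad c_0\le\int F_0\,dV\le c_0^{-1}.
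\]

\emph{Step 2: a finite set of particles.} Let $\Gamma$ be the convex cone
generated by the $\nu_{x,\xi}$ with $x\in B(o,4)$. We claim that $K$ lies in
the interior of $\Gamma$. Let $X\ne0$ be nonnegative on $\Gamma$, so that
$N\ge|Y|$ on $B(o,4)$. If $N$ vanished at a point of this ball, then $dN$
would vanish there as well. We would get $N\equiv0$ and then $Y\equiv0$.
Hence $N>0$ on $B(o,4)$, and every $c\in K$ satisfies
\[
 c(X)\ge A^{-1}c_0\min_{\overline B(o,3)}N>0.
\]
The claim follows from the separation theorem.

By compactness there are finitely many $\nu_i=\nu_{y_i,\xi_i}$, with
$y_i\in B(o,4)$ and $1\le i\le M$, whose convex cone contains $K$ in its
interior. Then there is $\vartheta>0$ with the following property. Let
$c\in K$, and let $q_1,\dots,q_M$ be within $\vartheta$ of
$\nu_1,\dots,\nu_M$. Then there is an affine map $t:\K^*\to\R^M$, with
Lipschitz constant at most $\vartheta^{-1}$, such that
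\begin{equation}\label{eq:t}
 \sum_it_i(c')q_i=c',\qquad\vartheta\le t_i(c')\le\vartheta^{-1}
 \qquad\text{for }|c'-c|\le\vartheta.
\end{equation}
Indeed, $c-\vartheta_0\sum\nu_i$ stays in the cone of the $\nu_i$ for a
fixed $\vartheta_0>0$. So $c=\sum t_i^0\nu_i$ with $t_i^0\ge\vartheta_0$,
and evaluation on $(\cosh r,0)$ bounds the $t_i^0$ from above. For small
$\vartheta$ the map $t\mapsto\sum t_iq_i$ has a uniformly bounded right
inverse $I_q$, and we take $t(c')=t^0+I_q(c'-\sum t_i^0q_i)$.

\emph{Step 3: placing the linear solutions.} By Lemma \ref{lem:packet},
choose $u_i$ supported in $B(y_i,\delta)$ with $Pu_i=0$ and
$|[\Phi_2(u_i)]+\nu_i|<\vartheta/2$. There is $\delta'>0$, independent of
$\delta<\delta'$, such that a hyperbolic translation of length at most
$\delta'$ along a geodesic through $y_i$ changes $[\Phi_2(u_i)]$ by less
than $\vartheta/2$ and keeps $B(y_i,\delta)$ inside $B(o,4)$.

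For each pair $(\alpha,i)$ in turn, let $u_{\alpha,i}$ be such a translate
of $u_i$, carried over to $B_\alpha$. We choose it so that its ball of
radius $\delta$ misses the balls chosen before. Only a bounded number of
these are nearby, and each excludes a set of centers of volume at most
$C\delta^n$. So the choice is possible if $\delta/\delta'$ is small. We now
fix $\delta$ and the $u_i$. The $u_{\alpha,i}$ have disjoint supports and
are uniformly bounded. Let $t_\alpha$ be the affine map of \eqref{eq:t} for
$c=c_\alpha$ and $q_i=-[\Phi_2(u_{\alpha,i})]$.

\emph{Step 4: the fixed point.} Consider families $e=(e_\alpha)$ of sources,
with $e_\alpha$ supported in $B_\alpha$, and the norm
$\|e\|=\max_\alpha\eps_\alpha^{-1}\|e_\alpha\|_{C^{0,1/2}}$. Put
$F_\alpha=\chi_\alpha(f+\tilde f)+e_\alpha$. There is $\vartheta_1>0$ such
that $\eps_\alpha^{-1}[F_\alpha]$ is within $\vartheta$ of $c_\alpha$ when
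$\|e\|\le\vartheta_1$ and $\eta\le\vartheta_1$. For such $e$ define
\begin{align*}
 w_\alpha&=\sum_i\Big(\eps_\alpha\,t_{\alpha,i}
 \big(\eps_\alpha^{-1}[F_\alpha]\big)\Big)^{1/2}u_{\alpha,i},\\
 v_\alpha&=-\Ri_\alpha\big(F_\alpha+\Phi_2(w_\alpha)\big).
\end{align*}
Put $u_\alpha=w_\alpha+v_\alpha$, $w=\sum w_\alpha$, $v=\sum v_\alpha$ and
$u=w+v$. Because the supports of the $u_{\alpha,i}$ are disjoint,
\eqref{eq:t} gives $[F_\alpha+\Phi_2(w_\alpha)]=0$. Hence
$Pu_\alpha+\Phi_2(w_\alpha)=-F_\alpha$. The source
\[
 \Er_\alpha(e)=\int_0^1D\Phi(u_*+\tau u)\,u_\alpha\,d\tau
 -Pu_\alpha-\Phi_2(w_\alpha)
\]
is supported in $B_\alpha$, and summation over $\alpha$ gives
\[
 \Phi(u_*+u)-\Phi(u_*)=-f-\tilde f+\sum_\alpha(\Er_\alpha(e)-e_\alpha).
\]
So it suffices to solve $e=\Er(e)$.

We have $\|w_\alpha\|\le C\sqrt{\eps_\alpha}$ and
$\|v_\alpha\|\le C\eps_\alpha$ in $C^{2,1/2}\times C^{1,1/2}$. Since the
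$t_{\alpha,i}$ are bounded below, the Lipschitz constants of $w_\alpha$ and
$v_\alpha$ as functions of $e$ obey the same bounds. Disjointness also gives
$\Phi_2(w,w_\alpha)=\Phi_2(w_\alpha)$. Therefore
\[
 \Er_\alpha=2\Phi_2(u_*,u_\alpha)+\Phi_2(v,u_\alpha)+\Phi_2(w,v_\alpha)
 +\text{terms cubic in }(u_*,u,u_\alpha).
\]
Each $B_\alpha$ meets a bounded number of the $B_\beta$, and for these
$\eps_\beta\le A\eps_\alpha$. So both the norm of $\Er_\alpha$ and its
Lipschitz constant are at most
\[
 C\big(\eta\eps_\alpha+\eps_\alpha^{3/2}\big)\le C\sqrt\eta\,\eps_\alpha.
\]
For small $\eta$, the map $\Er$ is a contraction of the ball
$\{\|e\|\le\vartheta_1\}$.

\emph{Step 5: smoothness.} At the fixed point, regard the numbers
$t_{\alpha,i}$ as constants, so that the $w_\alpha$ are given smooth fields.
The equation $e=\Er(e)$ then has the form of Lemma \ref{lem:reg}. The
operator $T$ consists of the $\Ri_\beta$, followed by up to two derivatives
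of $h$ and one of $\pi$. For the unknowns $\eps_\alpha^{-1}e_\alpha$, the
symbol of $\partial_zG\,T$ is bounded by $C\sqrt\eta$. Hence $e$ is smooth,
and so is $u$.
\end{proof}

Call a smooth pair $(\mu,j)$ on $S^{n-1}$ \emph{timelike} if
$\mu>|j|_\gamma$ everywhere. Timelike pairs are clearly admissible. The next
lemma is a converse.

\begin{lemma}\label{lem:cone}
The set of charges of timelike pairs is $\Co$. If $(\mu,j)$ is admissible,
there is a timelike pair $(\hat\mu,\hat\jmath)$ with the same charges, and
if $n=3$ we can take $\hat\mu=\mu$.
\end{lemma}

\begin{proof}
The map from pairs to charges is linear and onto. So the charges of timelike
pairs form an open convex cone. An element $X$ is nonnegative on this cone
exactly when $\bar N\ge|\bar Y|$. The cone is therefore the interior of the
dual of $\K_+$, which is $\Co$. This settles the case $n\ge4$.

Let $n=3$. The functionals $Z\mapsto\int\hat\jmath(Z)$ on conformal Killing
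fields, with $\hat\jmath$ smooth and $|\hat\jmath|<\mu$, form an open convex
set. Its support function is $\int\mu|Z|$. By admissibility this set
contains $Z\mapsto\int j(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $\ell$ be the difference of the leading terms of $u^1$ and $u^0$, with
coefficients $a,\kappa,p$ and densities $(\mu,j)$. Let
$(\hat\mu,\hat\jmath)$ be given by Lemma \ref{lem:cone}. The two pairs have
the same charges. By Lemma \ref{lem:radial} there are trace-free tensors
with
\[
 \dv\dv\mathring\kappa=\hat\mu-\mu,\qquad
 2\dv\mathring\pi=\hat\jmath-j.
\]
If $n=3$ we take $\mathring\kappa=0$.

Fix a smooth nondecreasing function $s_0$ which is $0$ on $(-\infty,0]$ and
$1$ on $[1,\infty)$. For an integer $L\ge1$ put
\[
 s(r)=\frac1L\sum_{i=0}^{L-1}s_0(r-R-i),\qquad
 \Omega=\{R\le r\le R+L\}.
\]
All derivatives of $s$ of positive order are $O(1/L)$. Our approximate
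solution is
\[
 u_*=(1-s)u^0+su^1+s'\Big(\sigma^{-n}\frac{\tr\kappa}{n-1}\,dr^2
 +\sigma^{4-n}\mathring\kappa,\ \sigma^{3-n}\mathring\pi\Big).
\]
Outside $\Omega$ it equals $u^0$ or $u^1$, so $\Phi(u_*)$ is supported in
$\Omega$. By \eqref{eq:cut}, the term with $dr^2$ cancels the term
$-s''\tr\kappa$ that comes from $s\ell$. Together with \eqref{eq:move} this
gives
\[
 Pu_*=f+O(\sigma^{-n-1}),\qquad
 f=s'\sigma^{-n}(\hat\mu,\ \sigma\hat\jmath).
\]
Put $\tilde f=\Phi(u_*)-f$ and $\eps=\sigma^{-n}/L$. With constants
independent of $L$ and $R$,
\[
 u_*=O\big(\sigma^{1-n}+L^{-1}\sigma^{2-n}\big),\qquad
 \tilde f=O\big(\sigma^{-n-1}+L^{-2}\sigma^{4-2n}\big).
\]
The second term in each bound comes from $\mathring\kappa$ and is absent if
$n=3$. Consequently
\begin{equation}\label{eq:ratios}
\begin{aligned}
 \eps^{-1/2}\|u_*\|_x&\le C\big(L^{1/2}\sigma^{1-n/2}
 +L^{-1/2}\sigma^{2-n/2}\big),\\
 \eps^{-1}\|\tilde f\|_x&\le C\big(L\sigma^{-1}+L^{-1}\sigma^{4-n}\big),
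\end{aligned}
\end{equation}
again without the second terms if $n=3$.

The pair $(\hat\mu,\hat\jmath)$ is timelike, and $s'$ has integral $1/L$
over each interval $[R+i,R+i+1]$. So $f$ and $\eps$ satisfy the hypotheses
of Proposition \ref{prop:absorb} that involve $A$, with $A$ independent of
$L$ and of large $R$. Let $\eta$ be the corresponding constant. Choose $L$
so that the second terms in \eqref{eq:ratios} are less than $\eta/2$; this
is possible because they occur only for $n\ge4$. For all large $R$ the first
terms are also less than $\eta/2$, and $\eps\le\eta$.

The proposition gives a smooth $u$, supported in $\{R-4\le r\le R+L+4\}$,
with $\Phi(u_*+u)=0$ and $u=O(\sigma^{-n/2})$. After renaming $R$ and $L$,
the solution $u_*+u$ satisfies \eqref{eq:glue}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use two known results. The first is the positive energy theorem
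\cite{M,CMT}. Let $u$ be a complete vacuum data set on $\Hn$ with
$u=O(\sigma^{-\tau})$ for some $\tau>n/2$. If $X=(\cosh r,Y)$, where $Y$
generates the rotations of a two-plane with unit angular speed, then
\begin{equation}\label{eq:pet}
 \lim_{\rho\to\infty}\int_{r<\rho}\langle Pu,X\rangle\,dV\ge0.
\end{equation}
By the divergence theorem, the left side is the usual flux integral for the
charge.

The second result is an isomorphism theorem \cite{L}. Let $\mathcal LW$ be
the trace-free part of the Lie derivative of $b$ along $W$. Then
\begin{equation}\label{eq:iso}
 (\psi,W)\mapsto P(\psi b,\mathcal LW)
 =\big(-(n-1)(\Delta-n)\psi,\ 2\dv\mathcal LW\big)
\end{equation}
is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$ fields on $\Hn$ of order
$O(\sigma^{-\tau})$, for $-1<\tau<n$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $u_R$ be the given solutions. Let $s$ be a translate of a fixed smooth
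function, equal to $0$ for $r\le R$ and to $1$ for $r\ge R+L$. The field
\[
 U=u_R-(1-s)u^0-su^1
\]
is supported in the shell $\{R\le r\le R+L\}$, and it is
$O(\sigma^{-n/2})$. Let $\kappa=\kappa^1-\kappa^0$. Since $3n/2\ge n+1$, the
equation $\Phi(u_R)=0$ and \eqref{eq:cut} give, in the shell,
\begin{equation}\label{eq:shell}
 PU+\Phi_2(U)+\sigma^{-n}\big(s'\mu-s''\tr\kappa,\ s'\sigma j\big)
 =O(\sigma^{-n-1}).
\end{equation}
In particular $PU=O(\sigma^{-n})$. Define a function and a one-form on
$S^{n-1}$ by
\[
 \mu_R=-\int\sigma^n\,\Phi_2(U)_0\,dr,\qquad
 j_R=-\int\sigma^{n-1}\,\Phi_2(U)_1^\top\,dr,
\]
where $\top$ denotes restriction to the spheres. They are uniformly bounded.
Along a subsequence they converge weak-$*$ in $L^\infty$ to a pair
$(\hat\mu,\hat\jmath)$.

Pair \eqref{eq:shell} with $X\in\K$ and integrate over the shell. The first
term contributes nothing, and $\int s'=1$, $\int s''=0$. In the limit we
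find that $(\hat\mu,\hat\jmath)$ has the same charges as $(\mu,j)$.

Next pair \eqref{eq:shell} with $(N,0)$, where $N=\sigma\phi$ and $\phi$ is
any smooth function on $S^{n-1}$. We have
$\nabla^2N-Nb=\sigma(\nabla_\gamma^2\phi+\phi\gamma)$, whose norm is
$O(\sigma^{-1})$. After integration by parts, the first term contributes at
most
\[
 C\sigma^{-1}\sigma^{-n/2}\sigma^{n-1}=C\sigma^{n/2-2}.
\]
This tends to zero if $n=3$. So in that case $\hat\mu=\mu$.

It remains to prove that $|\hat\jmath|\le\hat\mu$, since this implies all
the assertions of the theorem. Let $\phi$ be smooth on $S^{n-1}$, and put
$V=\phi U$. The derivatives of $\phi$ are $O(\sigma^{-1})$. Hence
\[
 \Phi(V)=O(\sigma^{-n/2-1}),\qquad
 \Phi_2(V)=\phi^2\Phi_2(U)+O(\sigma^{-n-1}),
\]
and both are supported in the shell. Take $\tau=(n+1)/2$. In the norm with
weight $\tau$ the source $\Phi(V)$ has size $O(e^{-R/2})$, and $V$ tends to
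zero in the unweighted norm. By \eqref{eq:iso} and the inverse function
theorem, there is $v=(\psi b,\mathcal LW)$ such that
\[
 \Phi(V+v)=0\ \text{ on }\Hn,\qquad
 \|v\|_x\le Ce^{-R/2}e^{-\tau r(x)}.
\]
It is smooth by elliptic regularity. We apply \eqref{eq:pet} to $V+v$, using
$P(V+v)=-(\Phi-P)(V+v)$. The terms that involve $v$ contribute $O(e^{-R})$,
and the terms cubic in $V$ contribute $O(e^{-nR/2})$. Therefore
\[
 0\le-\int\langle\Phi_2(V),X\rangle\,dV+o(1)
 =\int_{S^{n-1}}\phi^2\big(\mu_R+j_R(Y)\big)+o(1).
\]
Since $\phi$ is arbitrary, $\hat\mu+\hat\jmath(Y)\ge0$ almost everywhere.
Let $Y$ run through a countable dense set of the rotation fields allowed in
\eqref{eq:pet}. At each point of the sphere, every unit tangent vector is a
limit of their values. So $|\hat\jmath|\le\hat\mu$ almost everywhere.
\end{proof}

\section{Prescribing the densities and the charges}\label{sec:specify}

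To apply Theorem \ref{thm:glue} we need a supply of vacuum ends. There is no
restriction on their densities, because the charges of an error can be moved
inward and discarded. Solution operators that move a source along curves are
studied systematically in \cite{IMOT}.

\begin{prop}\label{prop:end}
Every smooth pair $(\mu,j)$ on $S^{n-1}$ is the energy and momentum density
of a vacuum end.
\end{prop}

\begin{proof}
Let $R\ge10$. For sources supported in $\{r\ge R\}$ put
\[
 \|f\|_*=\sup_xe^{(n+1)r(x)}\|f\|_x.
\]
We first construct a linear operator $\Tr$ such that $P\Tr f=f$ on
$\{r>2\}$ and
\begin{equation}\label{eq:T}
 \|\Tr f\|_x\le Ce^{-(n+1)r(x)}\|f\|_*,
\end{equation}
with $C$ independent of $R$.

Choose points $x_\alpha$ and a partition of unity $\chi_\alpha$ for the set
$\{r\ge R\}$, as in Step 1 of the proof of Proposition \ref{prop:absorb}.
For $0\le l\le l_\alpha=\lfloor r(x_\alpha)\rfloor$, let $x_{\alpha,l}$ be
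the point at distance $l$ from $x_\alpha$ on the segment from $x_\alpha$ to
$o$. Fix a finite dimensional space of smooth sources supported in $B(o,1)$
on which $f\mapsto[f]$ is an isomorphism onto $\K^*$, and move it by
isometries to the points $x_{\alpha,l}$.

Let $f_{\alpha,0}=\chi_\alpha f$. For $l\ge1$ let $f_{\alpha,l}$ be the
element of the space at $x_{\alpha,l}$ that has the same charge as
$f_{\alpha,0}$. A hyperbolic translation of length $l$ acts on $\K^*$ with
norm at most $Ce^l$. Hence
\[
 \|f_{\alpha,l}\|_{C^{0,1/2}}\le Ce^le^{-(n+1)r(x_\alpha)}\|f\|_*,
\]
and for $l\ge1$ the same holds for all higher norms. Let $\Ri_{\alpha,l}$ be
the operator of Lemma \ref{lem:inverse} for the ball of radius $4$ about
$x_{\alpha,l}$, and define
\[
 \Tr f=\sum_\alpha\sum_{l<l_\alpha}
 \Ri_{\alpha,l}\big(f_{\alpha,l}-f_{\alpha,l+1}\big).
\]
A pair $(\alpha,l)$ contributes to $\|\Tr f\|_x$ only if
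$d(x_{\alpha,l},x)\le5$. In that case $|r(x_\alpha)-r(x)-l|\le5$, and the
direction of $x_\alpha$ lies in a cap of radius $Ce^{-r(x)}$. For given $l$
there are at most $Ce^{(n-1)l}$ such $\alpha$. The series is therefore
bounded by
\[
 C\|f\|_*\sum_{l\ge0}e^{(n-1)l}\,e^l\,e^{-(n+1)(r(x)+l)},
\]
which proves \eqref{eq:T}. When we apply $P$, the inner sums telescope and
leave $f-\sum_\alpha f_{\alpha,l_\alpha}$. The last sum is supported in
$\{r\le2\}$.

Now let $\ell$ be given by \eqref{eq:lead} with $a=\mu/(n-1)$, $\kappa=0$
and $p=j/2$. By \eqref{eq:cut}, $\Phi(\ell)=O(\sigma^{-n-1})$. Let $\zeta$
be a translate of a fixed smooth function of $r$, equal to $0$ for $r\le R$
and to $1$ for $r\ge R+1$. Consider the equation
\[
 f=-\zeta\big(\Phi(\ell+\Tr f)-P\Tr f\big).
\]
At $f=0$ the right side is bounded in $\|\cdot\|_*$ independently of $R$. On
any fixed ball its Lipschitz constant is $O(e^{-nR})$. So for large $R$
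there is a solution $f$ with $\|f\|_*<\infty$.

The operator $\Tr$ is the locally finite sum
$\sum_\alpha\Ri_{\alpha,0}\chi_\alpha$ plus an operator with smooth values.
Hence $f$ is smooth by Lemma \ref{lem:reg}. On $\{r>R+1\}$ the field
$u=\ell+\Tr f$ satisfies $\Phi(u)=P\Tr f-f=0$, and
$u=\ell+O(\sigma^{-n-1})$ by \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:densities}]
Let $u^1$ be a vacuum end with the given densities, from Proposition
\ref{prop:end}. Let $u^0=0$, which is hyperbolic space. Theorem
\ref{thm:glue} gives a vacuum solution which is hyperbolic for $r\le R$ and
equals $u^1$ near infinity. For large $R$ its metric is uniformly close to
$b$, so it is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charges}]
Let $u^0$ be the given end, with densities $(\mu^0,j^0)$. By Lemma
\ref{lem:cone}, $q$ is the charge of a timelike pair $(\mu,j)$. By
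Proposition \ref{prop:end} there is a vacuum end $u^1$ with densities
$(\mu^0+\mu,\,j^0+j)$. Timelike pairs are admissible, so Theorem
\ref{thm:glue} joins $u^0$ to $u^1$ beyond any given radius. The first
assertion is the case $u^0=0$.
\end{proof}

Finally we apply Theorem \ref{thm:glue} to the Kerr--AdS metrics, which are
known in all dimensions \cite{GLPP}.

\begin{cor}\label{cor:kerr}
Let $n\ge3$, and consider a Kerr--AdS metric with mass parameter $m>0$ and
rotation parameters $|a_i|<1$, with or without a horizon. There is a smooth
complete vacuum initial data set on $\R^n$ which coincides near infinity
with a slice of this metric. There is also a vacuum initial data set with
the same end which contains a neighborhood of the horizon of a
Schwarzschild--AdS black hole.
\end{cor}

\begin{proof}
Use Fefferman--Graham coordinates with $z=2e^{-r}$ and boundary metric
$\hat g=-dt^2+\gamma$. The Kerr--AdS metric differs from AdS space by
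$z^{n-2}T$ and terms of higher order in $z$. By \cite{BLLM}, the tensor $T$
is that of a rigidly rotating conformal fluid:
\[
 T=c\,w^n\big(n\,U\otimes U+\hat g\big),\qquad
 U=w\Big(\partial_t+\sum_ia_i\partial_{\phi_i}\Big)^\flat.
\]
Here $c>0$, $v=|\sum a_i\partial_{\phi_i}|_\gamma<1$ and
$w=(1-v^2)^{-1/2}$.

The slice $t=0$ is a vacuum end with $a=0$, $\kappa_{AB}=T_{AB}$ and
$p_A=\pm\frac n2T_{tA}$, where the sign depends on the convention for $k$.
Since $T$ is trace-free, $\mu=nT_{tt}$. Thus
\[
 \mu-|j|=nc\,w^n\big(nw^2-1-nw^2v\big)
 =nc\,w^n\Big(\frac n{1+v}-1\Big)>0.
\]
So the densities are timelike. They remain timelike after we subtract the
constant energy density of a Schwarzschild--AdS metric of small mass. Apply
Theorem \ref{thm:glue}, taking for $u^0$ either hyperbolic space or that
metric.
\end{proof}

\begin{rmk}
For $n=3$ the Kerr--AdS metrics have $E=m/(1-a^2)^2$ and $J=aE$, in the
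usual normalization. So Corollary \ref{cor:kerr} realizes every pair with
$|J|<E$ by data with an exactly stationary end. The values of $E$ and $J$
determine $m$ and $a$. If we choose a metric without a horizon, the second
part of the corollary gives vacuum black hole data whose energy and angular
momentum are those of no Kerr--AdS black hole.
\end{rmk}

\begin{thebibliography}{CGNP}

\bibitem{BLLM} Bhattacharyya, S., Lahiri, S., Loganayagam, R., and Minwalla,
S., \emph{Large rotating AdS black holes from fluid mechanics}, J. High
Energy Phys. 09 (2008), 054.

\bibitem{Bog} Bogovskii, M. E., \emph{Solution of the first boundary value
problem for an equation of continuity of an incompressible medium}, Dokl.
Akad. Nauk SSSR 248 (1979), 1037--1040.

\bibitem{Bony} Bony, J.-M., \emph{Calcul symbolique et propagation des
singularit\'es pour les \'equations aux d\'eriv\'ees partielles non
lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

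\bibitem{CB} Choquet-Bruhat, Y., \emph{Construction de solutions radiatives
approch\'ees des \'equations d'Einstein}, Comm. Math. Phys. 12 (1969),
16--35.

\bibitem{CD} Chru\'sciel, P. T. and Delay, E., \emph{Gluing constructions
for asymptotically hyperbolic manifolds with constant scalar curvature},
Comm. Anal. Geom. 17 (2009), 343--381.

\bibitem{CGNP} Chru\'sciel, P. T., Galloway, G. J., Nguyen, L., and Paetz,
T.-T., \emph{On the mass aspect function and positive energy theorems for
asymptotically hyperbolic manifolds}, Class. Quantum Grav. 35 (2018), 115015.

\bibitem{CMT} Chru\'sciel, P. T., Maerten, D., and Tod, P., \emph{Rigid
upper bounds for the angular momentum and centre of mass of non-singular
asymptotically anti-de Sitter space-times}, J. High Energy Phys. 11 (2006),
084.

\bibitem{CN} Chru\'sciel, P. T. and Nagy, G., \emph{The mass of spacelike
hypersurfaces in asymptotically anti-de Sitter space-times}, Adv. Theor.
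Math. Phys. 5 (2001), 697--754.

\bibitem{CM} Costabel, M. and McIntosh, A., \emph{On Bogovski\u{\i} and
regularized Poincar\'e integral operators for de Rham complexes on Lipschitz
domains}, Math. Z. 265 (2010), 297--320.

\bibitem{CR} Czimek, S. and Rodnianski, I., \emph{Obstruction-free gluing
for the Einstein equations}, arXiv:2210.09663.

\bibitem{DSW} Dias, \'O. J. C., Santos, J. E., and Way, B., \emph{Black holes
with a single Killing vector field: black resonators}, J. High Energy Phys.
12 (2015), 171.

\bibitem{GLPP} Gibbons, G. W., L\"u, H., Page, D. N., and Pope, C. N.,
\emph{The general Kerr--de Sitter metrics in all dimensions}, J. Geom. Phys.
53 (2005), 49--73.

\bibitem{HSW} Huang, L.-H., Schoen, R., and Wang, M.-T., \emph{Specifying
angular momentum and center of mass for vacuum initial data sets}, Comm.
Math. Phys. 306 (2011), 785--803.

\bibitem{I} Isaacson, R. A., \emph{Gravitational radiation in the limit of
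high frequency. II}, Phys. Rev. 166 (1968), 1272--1280.

\bibitem{IMOT} Isett, P., Mao, Y., Oh, S.-J., and Tao, Z., \emph{Integral
formulas for under/overdetermined linear differential operators via recovery
on curves and the finite-dimensional cokernel condition I}, preprint (2025).

\bibitem{KKL} Kim, S., Kundu, S., Lee, E., Lee, J., Minwalla, S., and Patel,
C., \emph{`Grey Galaxies' as an endpoint of the Kerr-AdS superradiant
instability}, J. High Energy Phys. 11 (2023), 024.

\bibitem{L} Lee, J. M., \emph{Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006), no. 864.

\bibitem{M} Maerten, D., \emph{Positive energy-momentum theorem for
AdS-asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 7 (2006),
975--1011.

\bibitem{MOT} Mao, Y., Oh, S.-J., and Tao, Z., \emph{Initial data gluing in
the asymptotically flat regime via solution operators with prescribed
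support properties}, arXiv:2308.13031.

\bibitem{Ta} Taylor, M. E., \emph{Pseudodifferential operators and nonlinear
PDE}, Progress in Mathematics 100, Birkh\"auser, 1991.

\bibitem{To} Touati, A., \emph{High-frequency solutions to the constraint
equations}, arXiv:2206.13062.

\end{thebibliography}

\end{document}
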